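\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{resnn}{Main Result}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\spe}{sp}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{CM Cycles on Shimura Curves and the Lefschetz Standard Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The meromorphic modular forms of \cite{Z1} have their poles at CM points of a modular curve or a Shimura curve. Over such a point the fibre of a Kuga--Sato variety carries an extra algebraic cycle, and the theta lift of \cite{Z2}, which produces these forms, yields relations among those cycles. Modulo these relations the CM cycles are the coefficients of a modular form of weight $m+\frac{3}{2}$, in analogy with the Gross--Kohnen--Zagier theorem \cite{GKZ}. The relations are defined analytically, however, and one would like to know that the same modularity holds in the Chow group.

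For $X_{0}(N)$ this was recently established in \cite{Du}, by means of the explicit geometry of elliptic curves and Kummer surfaces. Over a totally real field the case of divisors ($m=0$) is contained in \cite{YZZ}. For $m\neq0$ the fibres are abelian varieties whose dimension grows with the degree of the field, and no such geometry is at hand. Modularity is expected there because of the conjectures of Beilinson and Bloch on rational equivalence.

We show that a conjecture which concerns only cohomology classes is enough. This is Grothendieck's \emph{Lefschetz standard conjecture}: on a smooth projective complex variety, the inverses of the hard Lefschetz isomorphisms are induced by algebraic cycles. It is a special case of the Hodge conjecture. With the notation of Section \ref{Mot}, we obtain the following

\begin{resnn}
Assume the Lefschetz standard conjecture. Let $X_{\Gamma}$ be a compact Shimura curve over a totally real field of any degree, and let $V_{m}$ be the Kuga--Sato motive of weight $(2m_{\sigma}+2)_{\sigma}$ on it, with $m\neq0$.
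\begin{enumerate}
\item[$(i)$] The Chow motive $h(X_{\Gamma},V_{m})$ is finite-dimensional in the sense of Kimura and O'Sullivan.
\item[$(ii)$] A linear combination of Hecke correspondences that vanishes on the cohomology of this motive vanishes modulo rational equivalence. Each Hilbert eigenform occurring in this cohomology has a finite-dimensional Chow motive of rank 2.
\item[$(iii)$] The generating series of the CM cycles is a Hilbert cusp form of weight $\big(m_{\sigma}+\frac{3}{2}\big)_{\sigma}$ with values in the Chow group.
\end{enumerate}
\end{resnn}

The result is conditional, and I have not been able to remove the hypothesis. It enters at a single point, Proposition \ref{det}, where it supplies a cycle representing a determinant of cohomology.

The idea is to twist $V_{m}$ by cyclic covers with many branch points. The twisted motive moves in a large family, and therefore has almost no endomorphisms. The determinant gives one of them, which must then be invertible, and a degeneration shows that it kills a certain symmetric power. When the twist is removed an obstruction appears, and we exclude it by strong multiplicity one.

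Several of the tools come from elsewhere. Computing cycles on the total space of a linear system, and combining this with nilpotence, is the method of Voisin \cite{Vo}. Proposition \ref{det} follows the deformation argument of Andr\'{e} \cite{An}, and Section \ref{Fib} adapts a construction of Deligne \cite{D3}. Dividing by theta series is taken from \cite{YZZ}, and restricting Hecke graphs to obtain CM cycles is also a step in \cite{Du}. Motives of modular forms modulo homological equivalence go back to \cite{Sc}.

There are 9 sections. Section \ref{Mot} defines the motives and the cycles. Sections \ref{Cyc}, \ref{Det}, and \ref{Deg} prove that the twisted motives are finite-dimensional, over an arbitrary curve. Section \ref{Untw} removes the twist, and Section \ref{Fib} builds the functor that detects the remaining obstruction. Sections \ref{Fin}, \ref{Hec}, and \ref{Mod} prove the three parts of the Main Result, in this order.

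\section{Motives and CM Cycles \label{Mot}}

All Chow groups and motives have complex coefficients, and motives are contravariant. A Chow motive $V$ over a smooth base is a triple $(A,p,n)$, consisting of a smooth projective scheme $A$ over the base, a relative projector $p$, and a Tate twist. If the base $X$ is projective, the same triple defines a motive $h(X,V)$ over $\mathbb{C}$.

A motive is \emph{even} if one of its exterior powers vanishes, \emph{odd} if one of its symmetric powers vanishes, and \emph{finite-dimensional} if it is a sum of two such motives. These powers are categorical, so that $\Sym^{j}$ acts on cohomology of odd degree as an exterior power. A morphism $f$ is \emph{smash-nilpotent} if $f^{\otimes n}=0$ for some $n$. We use the following known facts.

\begin{prop}
$(i)$ The endomorphisms of a finite-dimensional motive (over a connected base) whose Betti realization vanishes form a nilpotent ideal. In particular, such a motive is zero if its realization is zero. $(ii)$ Smash-nilpotent morphisms form a tensor ideal. $(iii)$ The motive $h_{1}$ of an abelian scheme is odd. $(iv)$ Under the Lefschetz standard conjecture, motives over $\mathbb{C}$ modulo homological equivalence form a semisimple abelian category. \label{facts}
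\end{prop}

For $(i)$ and $(ii)$ see \cite{Ki} and \cite{AK}, for $(iii)$ see \cite{Ku}, and for $(iv)$ combine \cite{Kl} with \cite{Ja}.

\smallskip

Let $F$ be a totally real field, and let $B$ be a quaternion division algebra over $F$ that splits at exactly one real place $\sigma_{1}$. We write $N$ for the reduced norm, $B^{1}$ for its kernel, $B^{0}$ for the space of traceless elements, and $G$ for the algebraic group $B^{\times}/F^{\times}$ over $F$. The subgroup $G(F)^{+}$ of elements of totally positive norm acts on the upper half-plane $\mathcal{H}$. A neat compact open subgroup $K \subseteq G(\mathbb{A}_{f})$ defines the Shimura curve
\[X_{K}=G(F)\backslash(\mathbb{C}\setminus\mathbb{R}) \times G(\mathbb{A}_{f})/K.\]
Its identity component is $X_{\Gamma}=\Gamma\backslash\mathcal{H}$, where $\Gamma=\Gamma_{K}=G(F)^{+} \cap K$.

Choose a totally imaginary quadratic extension $E$ of $F$. A point $z\in\mathcal{H}$ defines a complex structure on $(B\otimes_{F}E)\otimes_{\mathbb{Q}}\mathbb{R}$. At $\sigma_{1}$ it is left multiplication by the rotation fixing $z$, and at the other places it is multiplication by $i \in E\otimes_{F,\sigma}\mathbb{R}$. This gives a polarizable abelian scheme $A$ over the quotient of $\mathcal{H}$ by any torsion-free arithmetic subgroup of $B^{1}$ (see Section 6 of \cite{D2}). Left multiplication by $y \in B$ of totally positive norm is a quasi-isogeny $A_{z} \to A_{yz}$, and $B\otimes_{F}E$ acts from the right by quasi-endomorphisms.

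For every real place $\sigma$, a primitive idempotent of $(B\otimes_{F}E)\otimes_{\mathbb{Q}}\mathbb{C}$ lying over $\sigma$ cuts out a summand of rank 2 in $h_{1}(A)$. Tensor it with a fixed rank 1 summand of $h^{1}$ of a CM elliptic curve. The result $H_{\sigma}$ is even of rank 2, and $\bigwedge^{3}H_{\sigma}=0$. For a tuple $m=(m_{\sigma})$ of non-negative integers we put
\[V_{m}=\bigotimes_{\sigma}\Sym^{2m_{\sigma}}H_{\sigma}\otimes\big(\textstyle{\bigwedge^{2}}H_{\sigma}\big)^{\otimes-m_{\sigma}}.\]
Since $F^{\times}$ acts trivially on $V_{m}$, this motive descends to every $X_{K}$ (take invariants in the direct image from a finite Galois cover), compatibly with the action of $G(\mathbb{A}_{f})$. It is even, and it carries an invariant perfect symmetric pairing. Its realization is a local system in degree 0, which is irreducible on each component by the Borel density theorem. We abbreviate $h(X_{K},V_{m})$ to $M_{K}$.

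For $m\neq0$ the cohomology of $M_{K}$ lies in degree 1, and the Eichler--Shimura decomposition reads
\begin{equation}
H^{1}(X_{K},V_{m})=\bigoplus_{\pi}\pi^{K} \otimes U_{\pi}. \label{ES}
\end{equation}
Here $\pi$ runs over the finite parts of the automorphic representations of $G$ that correspond to Hilbert cusp forms of weight $(2m_{\sigma}+2)$. The space $U_{\pi}$ is the sum of a holomorphic line and an anti-holomorphic line. Equation \eqref{ES} also holds for $m=0$.

An element $x \in B^{0}$ of totally positive norm fixes a unique point $z_{x}\in\mathcal{H}$. It acts on the fibre of $H_{\sigma}$ there as a traceless endomorphism. The product of the $m_{\sigma}$th symmetric powers of these endomorphisms is a morphism $x^{m}:\one \to V_{m,z_{x}}$. Pushing it forward gives the \emph{CM cycle}
\[[x]\in\Hom\big(\one,h(X_{\Gamma},V_{m})(1)\big),\]
and the latter space is a summand of a Chow group of a Kuga--Sato variety. For a $K$-invariant Schwartz function $\varphi$ on $B^{0}(\mathbb{A}_{f})$, the series in part $(iii)$ of the Main Result is
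\begin{equation}
Z(\varphi)=\sum_{x\in\Gamma \backslash B^{0},\ N(x)\gg0}\varphi(x)[x]q^{N(x)},\qquad q^{n}=e^{2\pi i\sum_{\sigma}\sigma(n)\tau_{\sigma}}. \label{Zdef}
\end{equation}
When $F=\mathbb{Q}$ and $\varphi$ is the characteristic function of a lattice coset, the points $z_{x}$ are the poles of the meromorphic forms of \cite{Z1}.

\section{Cyclic Covers \label{Cyc}}

From here through Section \ref{Fib}, $X$ is any connected smooth projective complex curve, of genus $g$. We take an even motive $V=(A,p,n)$ over $X$ whose realization is an irreducible local system of rank $r$ in degree 0. Fix the integers
\begin{equation}
k'=2g+2,\quad j=r(2g-1+k')+1,\quad k=2j+2g,\quad c=k-k', \label{numbers}
\end{equation}
a prime $\ell>rk$, and a non-trivial character $\chi$ of the group $\mu$ of $\ell$th roots of unity.

Choose a point $o \in X$. Let $P \subseteq H^{0}\big(X,\mathcal{O}(ko)\big)$ be the open set of functions $s$ that have simple zeros and a pole of exact order $k$. The equations $y^{\ell}=s$ define a smooth projective family of curves $\mathcal{C} \to P$, with a map to $X$ that is totally ramified over $o$. Put $\mathcal{Y}=\mathcal{C}\times_{X}A$. The projectors $p$ and $\chi$ cut out of $\mathcal{Y}$, after the twist by $n$, a motive $\mathcal{M}$ over $P$. Its realization is a local system in degree 1, of rank
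\[b=r(2g-1+k)=j-1+rc.\]
The advantage of the large parameter space lies in

\begin{prop}
An endomorphism of $\Sym^{j}\mathcal{M}$ over $P$ is invertible if its trace is non-zero. \label{local}
\end{prop}

\begin{proof}
Endomorphisms of $V^{\boxtimes j}$ over $X^{j}$ act on $\mathcal{M}^{\otimes j}$, and so do permutations. We claim that the resulting map
\begin{equation}
\End_{X^{j}}(V^{\boxtimes j}) \rtimes S_{j}\to\End_{P}(\mathcal{M}^{\otimes j}) \label{surj}
\end{equation}
is surjective. An element of the right hand side is a class on the fibre power $\mathcal{Y}^{2j}$ over $P$. The group $\mu^{2j}$ acts on it by $\chi$ in $j$ of the coordinates and by $\chi^{-1}$ in the others. In this proof we call such classes eigenclasses.

Write $(x_{1},\ldots,x_{j},x_{1}',\ldots,x_{j}')$ for the map $\mathcal{Y}^{2j} \to X^{2j}$. We first show that there is no non-zero eigenclass over the open set where the divisors $\sum x_{i}$ and $\sum x_{i}'$ differ. By the localization sequence we may treat $\mu^{2j}$-stable strata separately. If some coordinate is a ramification point, then the corresponding copy of $\mu$ acts trivially, and eigenclasses vanish.

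Stratify the rest according to the partition of the $2j$ points of $X$ into blocks of equal points. The Chow group of a stratum is a quotient of the one obtained by letting $s$ run over all of $H^{0}\big(X,\mathcal{O}(ko)\big)$. Since $k\geq2j+2g$, the values of $s$ at the blocks can be prescribed freely. The enlarged stratum is therefore an affine bundle over the product of three spaces: a locally closed subset of $A^{2j}$, one copy of $\mathbb{G}_{m}$ for each block (a value of $y$), and a finite set (the ratios of the values of $y$ inside the blocks).

Some block contains different numbers of the $x_{i}$ and of the $x_{i}'$. As $\ell>j$, the diagonal copy of $\mu$ belonging to this block acts on eigenclasses by a non-trivial character. But it acts on the product above through the connected group $\mathbb{G}_{m}$, hence trivially on Chow groups. Eigenclasses thus vanish on this stratum too.

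Every eigenclass is consequently a sum of eigenclasses supported over the graphs of permutations in $X^{j} \times X^{j}$. It is enough to consider the identity permutation. The inverse image of its graph is the union of the $\mu^{2j}$-translates of $\mathcal{C}^{j}\times_{X^{j}}(A\times_{X}A)^{j}$. So our eigenclass is the projection of a class on this variety, and we may take that class to be invariant under the diagonal $\mu^{j}$. It then comes from the quotient $P\times(A\times_{X}A)^{j}$. As $P$ is open in an affine space, it comes from $(A\times_{X}A)^{j}$. Composing with $p^{\boxtimes j}$ on both sides proves the claim.

The realization of $V^{\boxtimes j}$ is irreducible. Part $(i)$ of Proposition \ref{facts} thus gives $\End(V^{\boxtimes j})=\mathbb{C} \oplus I$, with $I$ a nilpotent $S_{j}$-stable ideal. By the surjectivity of \eqref{surj}, every endomorphism of $\Sym^{j}\mathcal{M}$ is a scalar plus a nilpotent element. The scalar is non-zero if the trace is.
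\end{proof}

\section{The Determinant \label{Det}}

\emph{We assume the Lefschetz standard conjecture from now on.} The realization of $\Sym^{b}\mathcal{M}$ has rank 1. It is a summand of the complex cohomology of a smooth projective family, so its monodromy is finite by Corollary 4.2.8 of \cite{D1}. Let $S \to P$ be the finite \'{e}tale cyclic cover defined by the kernel of this monodromy. The only direct use of our hypothesis is in the proof of

\begin{prop}
There exist a motive $Q$ over $\mathbb{C}$ and morphisms
\[\beta:\Sym^{b}\mathcal{M}_{S} \to Q_{S},\qquad\alpha:Q_{S}\to\Sym^{b}\mathcal{M}_{S}\]
over $S$, such that $\alpha\beta$ is the identity on the realization. Moreover, the covering group of $S$ over $P$ acts on $\alpha$ and on $\beta$ by mutually inverse characters. \label{det}
\end{prop}

\begin{proof}
Let $\overline{Y}$ be a smooth projective compactification of the total space of the fibre power $\mathcal{Y}_{S}^{b}$. Restriction to the fibres, and its transpose, give morphisms
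\[\alpha_{0}:Q'_{S}\to\Sym^{b}\mathcal{M}_{S}\quad\mathrm{and}\quad\beta:\Sym^{b}\mathcal{M}_{S} \to Q_{S},\]
where $Q'$ and $Q$ are Tate twists of $h(\overline{Y})$. The realization of $\Sym^{b}\mathcal{M}_{S}$ and its dual are constant. By the global invariant cycle theorem (Theorem 4.1.1 of \cite{D1}), $\alpha_{0}$ is surjective and $\beta$ is injective on realizations.

Let $\theta:Q' \to Q$ be the value of $\beta\alpha_{0}$ at one point of $S$. Part $(iv)$ of Proposition \ref{facts} provides $\theta':Q \to Q'$ with $\theta\theta'\theta=\theta$ in cohomology. For $\alpha=\alpha_{0}\theta'$, the realization of $\alpha\beta$ is then the identity.

The covering group acts by a character $\psi$ on the line of global sections of the realization of $\Sym^{b}\mathcal{M}_{S}$. Hence it acts by $\psi$ on the realization of $\alpha$, and by $\psi^{-1}$ on that of $\beta$. Replacing $\alpha$ and $\beta$ by their projections to the corresponding eigenspaces does not change their realizations.
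\end{proof}

The endomorphism $e=\alpha\beta$ is invariant, so it descends to $P$. Its trace is $(-1)^{b}$. View it as an endomorphism of $\mathcal{M}^{\otimes b}$, and let $e_{j}$ be its partial trace over the last $b-j$ factors. This is an endomorphism of $\Sym^{j}\mathcal{M}$ with the same trace, and Proposition \ref{local} yields

\begin{cor}
The endomorphism $e_{j}$ is invertible. \label{inv}
\end{cor}

\section{A Degeneration \label{Deg}}

Let $s'$ be a function on $X$ with simple zeros, whose only pole is at $o$ and has order $k'$. Let $C'$ be the curve $y^{\ell}=s'$, and let $M'$ be the $\chi$-part of $h(C',V)$. The cohomology of $M'$ lies in degree 1 and has dimension $j-1$.

Take $s \in P$, and consider the functions $s'+\eta^{\ell c}s$ over the henselization $R$ of the $\eta$-line at 0. They define a map from the generic point of $\mathrm{Spec}\,R$ to $P$. Let $\gamma$ be the automorphism of $R$ that multiplies $\eta$ by a primitive $\ell$th root of unity $\zeta$. It preserves this map.

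\begin{lem}
The pullback of $\mathcal{C}$ has a regular model $\mathcal{C}_{R}$, mapping to $X$, with commuting actions of $\mu$ and $\gamma$. Its special fibre is reduced, and consists of $C'$ and a smooth curve $C''$ lying over $o$. These meet transversally at one point, which is fixed by $\mu$. The $\chi$-part of $H^{1}(C'')$ has dimension $c$. The automorphism $\gamma$ acts trivially on $C'$, and as a generator of $\mu$ on $C''$. \label{model}
\end{lem}

\begin{proof}
Let $t$ be a local parameter at $o$. Blow up the ideal $(t,\eta^{\ell})$ in $X_{R}$, and put $w=\eta^{\ell}/t$. The functions $u'=t^{k'}s'$ and $u=t^{k}s$ are units at $o$, and
\[s'+\eta^{\ell c}s=t^{-k'}(u'+uw^{c}).\]
Let $\mathcal{C}_{R}$ be the normalization of the blow-up in the $\ell$th root $y$ of this function. The curve $C''$ over the exceptional line has the equation
\[(\eta^{k'}y)^{\ell}=w^{k'}\big(u'(o)+u(o)w^{c}\big).\]
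It has $c+2$ branch points, and $\gamma$ multiplies $\eta^{k'}y$ by $\zeta^{k'}$ and fixes $w$. Away from the point $t=w=0$ the branch locus consists of disjoint sections, so that $\mathcal{C}_{R}$ is smooth over $R$ there. Near that point the cover is obtained, \'{e}tale locally, by adjoining $\xi=t^{1/\ell}$, because $\ell$ does not divide $k'$. Its local equation is thus $\xi\xi'=\eta$, where $\xi'^{\ell}=w$.
\end{proof}

Let $M''$ be the $\chi$-part of $h(C'') \otimes V_{o}$. Its cohomology lies in degree 1 and has dimension $rc$. The singular point of the special fibre does not affect the $\chi$-parts, in the following sense.

\begin{lem}
Specialization of cycles defines a tensor functor $\spe$ on the category generated by the generic fibre of $\mathcal{M}$ over $R$, its dual, and the constant motives. It takes $\mathcal{M}$ to $M' \oplus M''$, and it commutes with partial traces and with $\gamma$. \label{special}
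\end{lem}

\begin{proof}
Let $Y$ be the generic fibre of $\mathcal{C}_{R}\times_{X}A$, and let $Y_{0}=(C' \sqcup C'')\times_{X}A$. The morphisms in question are classes $a$ on $Y^{d} \times T$, with $T$ constant, on which each factor of $\mu^{d}$ acts by a non-trivial character. Specialize $a$ on the locus that is smooth over $R$, as in Section 20.3 of \cite{Fu}. The result extends uniquely to an eigenclass $\spe(a)$ on $Y_{0}^{d} \times T$, since some factor of $\mu^{d}$ acts trivially on each component of the missing locus.

This operation is compatible with exterior products, permutations, operations on $T$, the projectors defining $\mathcal{M}$, and $\gamma$. It remains to check that it commutes with contraction, namely restriction to the diagonal in two factors $Y$ followed by pushing forward along that diagonal. By the uniqueness just noted, we may replace the other factors by their smooth locus $\mathcal{W}$ over $R$. All the data are defined over an \'{e}tale neighbourhood of 0, so the intersections below take place on smooth complex varieties.

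The only singularity of $\mathcal{C}_{R}\times_{R}\mathcal{C}_{R}$ is the ordinary double point $\xi_{1}\xi_{1}'=\xi_{2}\xi_{2}'$. Let $\mathcal{P}$ be its blow-up, and extend $a$ to an eigenclass $\tilde{a}$ on $(\mathcal{P}\times_{X^{2}}A^{2})\times_{R}\mathcal{W}$. The diagonal lifts to a map to $\mathcal{P}$ from the blow-up of $\mathcal{C}_{R}$ at the node. The specialization of the contraction of $a$ is the sum, with multiplicities, of the contributions of the three components of the special fibre of this last blow-up.

The exceptional component maps to the exceptional quadric of $\mathcal{P}$. The group $\mu^{2}$ acts on this quadric through a torus. Hence $\tilde{a}$ restricts to 0 over it, and this component contributes nothing.

The component $C'$ maps to the strict transform of $C' \times C'$. There $\tilde{a}$ and the pullback of $\spe(a)$ differ by an eigenclass that is supported over three curves: the two coordinate curves through the node, and the exceptional line. On each of them a factor of $\mu^{2}$ acts trivially or through a torus, so the difference vanishes. The same applies to $C''$. The two contributions add up to the contraction of $\spe(a)$.
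\end{proof}

We can now establish

\begin{thm}
The motive $\Sym^{j}M'$ is zero. \label{twisted}
\end{thm}

\begin{proof}
The monodromy of $\mathcal{C}_{R}$ around $\eta=0$ is the Dehn twist along a circle which $\mu$ rotates, and near which the realization of $V$ is constant. Its variation factors through the cohomology of this circle, on which $\mu$ acts trivially. So the monodromy on the realization of $\mathcal{M}$ is trivial, and the generic point of $\mathrm{Spec}\,R$ lifts to $S$. We pull $\alpha$ and $\beta$ back along such a lift. Since $\gamma$ changes the lift by a covering transformation, $\beta$ is an eigenvector of $\gamma$.

Decompose $(M' \oplus M'')^{\otimes b}$ according to the number $i$ of factors $M''$. By Lemma \ref{model}, $\gamma$ acts on the $i$th piece by the $i$th power of a primitive $\ell$th root of unity. Therefore $\spe(\beta)$ can be non-zero only for $i$ in a single class modulo $\ell$.

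Now $\spe(\alpha)\spe(\beta)$ is an endomorphism of $\Sym^{b}(M' \oplus M'')$ with non-zero trace. The cohomology of this motive is one line, which lies in the piece with $i=rc$. The class in question is thus that of $rc$. As $rc<\ell$, the map $\spe(\beta)$ vanishes on all the pieces with $i<rc$.

The summand $M'^{\otimes j}\otimes(M' \oplus M'')^{\otimes(b-j)}$ involves only $i \leq b-j=rc-1$. Hence $\spe(e)$ vanishes on it, and the partial trace $\spe(e_{j})$ vanishes on $\Sym^{j}M'$. But $\spe(e_{j})$ is an automorphism of $\Sym^{j}(M' \oplus M'')$ by Corollary \ref{inv}.
\end{proof}

\section{Removing the Twist \label{Untw}}

Let $M=h(X,V)$, and fix $x \in X$. Multiplication by the class of $x$ is a morphism $L:M \to M(1)$. It factors as
\begin{equation}
L=u^{\dagger}u,\qquad u:M \to V_{x},\qquad u^{\dagger}:V_{x} \to M(1), \label{Lfact}
\end{equation}
where $u$ is restriction and $u^{\dagger}$ is the Gysin map. Write $L_{i}$ for $L$ acting on the $i$th factor of $M^{\otimes j}$, and $\mathfrak{s}$ for the projector from $M^{\otimes j}$ onto $\Sym^{j}M$. What survives of Theorem \ref{twisted} without the twist is

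\begin{prop}
There are morphisms $a_{i}$ and $a_{i}'$ from $M^{\otimes j}$ to $M^{\otimes j}(-1)$ with
\[\mathfrak{s}=\sum_{i=1}^{j}(L_{i}a_{i}+a_{i}'L_{i}).\] \label{modL}
\end{prop}

\begin{proof}
With our coefficients, Chow groups inject under extensions of the ground field. Let $\kappa\subseteq\mathbb{C}$ be a countable algebraically closed field of definition for $X$, $V$, and $x$. The numbers $j$ and $\ell$ do not depend on $o$ or on $s'$. We may thus take $o$ to be generic over $\kappa$. Let $\kappa'\supseteq\kappa(o)$ be a countable field of definition for $s'$, and let $\varepsilon\in\mathbb{C}$ be transcendental over $\kappa'$.

Theorem \ref{twisted} applies to the function $1+\varepsilon s'$, and the vanishing that it asserts holds over $\kappa'(\varepsilon)$. Restrict this vanishing to the part lying over $U=X\setminus\{o\}$ in all the $2j$ factors, and specialize to $\varepsilon=0$. The affine curve $y^{\ell}=1+\varepsilon s'$ is smooth over the local ring at $\varepsilon=0$, and its special fibre is $\mu \times U$. On the component where $y=1$ in every factor, the specialized projector is $\ell^{-j}\mathfrak{s}$. Hence $\mathfrak{s}$ restricts to 0 on $(A|_{U})^{2j}$, already over the function field $\kappa(o)$ of $X$.

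Let $\iota_{i}:A^{2j} \to X \times A^{2j}$ be the graph of the $i$th projection $x_{i}:A^{2j} \to X$. By the localization sequence there are classes $c_{i}$ on $A^{2j}$ such that the pullback of $\mathfrak{s}$ to $X \times A^{2j}$ agrees with $\sum_{i}\iota_{i*}c_{i}$ over the generic point of $X$. Specializing to $x$ gives
\[\mathfrak{s}=\sum_{i=1}^{2j}x_{i}^{*}[x] \cdot c_{i}.\]
Now compose on both sides with $p^{\otimes j}$, which commutes with multiplication by $x_{i}^{*}[x]$.
\end{proof}

\begin{cor}
If $L$ is smash-nilpotent then $\Sym^{j}M=0$. \label{nilodd}
\end{cor}

\begin{proof}
By part $(ii)$ of Proposition \ref{facts} the projector $\mathfrak{s}$ is smash-nilpotent. A tensor power of $\Sym^{j}M$ thus vanishes, and a dualizable object with this property is zero.
\end{proof}

\section{A Fibre Functor \label{Fib}}

In our application $L$ vanishes in Betti cohomology. We show here that if it is not smash-nilpotent, then some other realization detects it.

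Let $\mathcal{D}$ be the category of $\mathbb{Z}/2\mathbb{Z}$-graded $\mathbb{C}$-linear presheaves on the Chow motives over $\mathbb{C}$. It carries the tensor product that extends the one of motives and commutes with colimits, with the Koszul sign rule. Write $\Pi$ for the unit object placed in degree 1. By an \emph{algebra} we mean a non-zero commutative algebra $\mathcal{A}$ in $\mathcal{D}$. It has the supercommutative ring of scalars
\[\mathcal{R}(\mathcal{A})=\Hom(\one,\mathcal{A})\oplus\Hom(\Pi,\mathcal{A}).\]
The functors $\Hom(\one,-)$ and $\Hom(\Pi,-)$ commute with all colimits. So a filtered colimit of algebras is non-zero. For the same reason, dividing $\mathcal{A}$ by a maximal ideal of $\mathcal{R}(\mathcal{A})$ gives an algebra whose scalars form a field.

We shall twice use the following remark. If $f$ is an even scalar of positive degree in an $\mathbb{N}$-graded algebra, and $f$ is not nilpotent, then $f-1$ is not invertible. The quotient by $f-1$ is thus again an algebra.

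Call a motive $Q$ \emph{bounded by $d$} if there is no algebra $\mathcal{A}$ for which $\mathcal{A}^{d+1}$ is a direct summand of $\mathcal{A} \otimes Q$. Even motives and odd motives are bounded, since neither $\bigwedge^{d}\mathcal{A}^{d}$ nor $\Sym^{d}\mathcal{A}$ vanishes.

\begin{lem}
$(i)$ If $Q$ is bounded, then every algebra maps to an algebra $\mathcal{A}$ over which $Q$ is free, that is, $\mathcal{A} \otimes Q\cong\mathcal{A}^{d}\oplus(\Pi\otimes\mathcal{A})^{d'}$. $(ii)$ The motive $M=h(X,V)$ is bounded by $2r$. \label{free}
\end{lem}

\begin{proof}
Let $D$ be a dualizable $\mathcal{A}$-module, none of whose symmetric powers is zero. The coevaluation $\delta$ of $D$ is a scalar of $\Sym(D)\otimes_{\mathcal{A}}\Sym(D^{\vee})$. Its $n$th power is the coevaluation of $\Sym^{n}D$, so it is not nilpotent. Over the quotient by $\delta-1$, the unit module splits off from $D$.

Apply this repeatedly to $Q$. By boundedness the process stops, at a decomposition $\mathcal{A}^{d} \oplus D$ in which a symmetric power of $D$ vanishes. An exterior power of $\Pi \otimes D$ then vanishes, so that the process also stops for $\Pi \otimes D$. The remaining summand is killed both by a symmetric power and by an exterior power. All its Schur functors of large degree vanish, hence so does a tensor power, and it is zero. This gives $(i)$.

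For $(ii)$, suppose that $\mathcal{A}^{2r+1}$ is a summand of $\mathcal{A} \otimes M$. By $(i)$ we may assume that $V_{x}$ and $\one(1)$ become $\mathcal{A}^{r}$ and $\mathcal{A}$, and also that $\mathcal{R}(\mathcal{A})$ is a field. The restriction of $u$ from Equation \eqref{Lfact} to $\mathcal{A}^{2r+1}$, and the projection of $u^{\dagger}$ to it, are matrices of rank at most $r$. Hence there are $v:\mathcal{A}\to\mathcal{A} \otimes M$ and $\lambda:\mathcal{A} \otimes M\to\mathcal{A}$ with $uv=0$, $\lambda u^{\dagger}=0$, and $\lambda v=1$. Then $\lambda^{\otimes j}\mathfrak{s}v^{\otimes j}$ equals 1, while Proposition \ref{modL} shows that it equals 0.
\end{proof}

\begin{prop}
Suppose that $L$ is not smash-nilpotent. Then there is a $\mathbb{C}$-linear tensor functor $\omega$, from the rigid category generated by all the bounded motives to finite-dimensional super vector spaces over an algebraically closed field, such that $\omega(L)\neq0$. If $Q$ is bounded by $d$, then the even part of $\omega(Q)$ has dimension at most $d$. \label{omega}
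\end{prop}

\begin{proof}
View $L$ as a morphism $f:\one \to D=M^{\vee} \otimes M(1)$. Then $\Sym(D)/(f-1)$ is an algebra, over which $f$ is a split injection. By Lemma \ref{free} and transfinite induction, it maps to an algebra $\mathcal{A}$ over which every bounded motive is free and whose scalars form a field. Put
\[\omega(Q)=\Hom(\one,\mathcal{A} \otimes Q)\oplus\Hom(\Pi,\mathcal{A} \otimes Q),\]
and extend scalars to an algebraic closure.
\end{proof}

Being a tensor functor, $\omega$ preserves traces. Every endomorphism therefore has the same supertrace in $\omega$ as in Betti cohomology.

\section{Finite-Dimensionality \label{Fin}}

We return to Shimura curves, and prove part $(i)$ of the Main Result in the form of

\begin{thm}
For $m\neq0$ the motive $M_{K}$ is odd. \label{kimura}
\end{thm}

\begin{proof}
The preceding sections apply to $V_{m}$, of rank $r$, on every component of every $X_{K}$. By Corollary \ref{nilodd} it suffices to show that $L$ is smash-nilpotent on each component. Assume that this fails for one component at level $K$, and take $\omega$ as in Proposition \ref{omega}. Let $W$ and $O$ be the limits, over all levels $K'$, of the even and the odd parts of $\omega(M_{K'})$. Let $J$ be the limit of the odd parts of $\omega\big(h(X_{K'})\big)$. These are admissible representations of $G(\mathbb{A}_{f})$, and the cup product is an equivariant map $J \otimes W \to O$.

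Part $(ii)$ of Lemma \ref{free} gives $\dim W^{K'}\leq2r|\pi_{0}(X_{K'})|$. The right hand side stays bounded when $K'$ shrinks at a single finite place $v$, because $F_{v}^{\times}/F_{v}^{\times2}$ is finite. So $W$ is a union of finite-dimensional smooth representations of $G(F_{v})$. If $B$ splits at $v$, it follows that $SL_{2}(F_{v})$ acts trivially on $W$.

For the places $v$ at which $K$ is hyperspecial, let $T_{v}$ be the Hecke operator of $\mathrm{diag}(\varpi_{v},\varpi_{v}^{-1})$. Its cosets have representatives in $SL_{2}(F_{v})$. It therefore acts on $W^{K}$ by its degree $q_{v}^{2}+q_{v}$, and it commutes with the cup product by any $w \in W^{K}$.

The map $\omega(L)$ factors through the even space $\omega(V_{m,x})$. As it is non-zero, there is $w \in W^{K}$ with $\omega(L)w\neq0$. The component containing $x$ has positive genus, so by Poincar\'{e} duality the class of $x$ in $\omega$ is a product of two elements of $J^{K}$. The cup product with $w$ is thus a non-zero map $J^{K} \to O^{K}$. Hence $J^{K}$ and $O^{K}$ share a system of eigenvalues of the $T_{v}$.

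Compare the supertraces of all the polynomials in the $T_{v}$ with those in Betti cohomology. The systems occurring in $J^{K}$ are those of $H^{1}(X_{K},\mathbb{C})$. A system occurring in $O^{K}$ occurs in $H^{1}(X_{K},V_{m})$ or in $W^{K}$. Now the eigenvalue of $T_{v}$ on a representation with Satake parameters $a^{\pm1}$ is
\[q_{v}(a^{2}+a^{-2})+q_{v}-1.\]
It equals the degree only when $a^{2}=q_{v}^{\pm1}$, and this does not happen for a cusp form.

We have thus found two cuspidal representations of $PGL_{2}$ over $F$, of weights $(2,\ldots,2)$ and $(2m_{\sigma}+2)$, whose adjoint lifts to $GL_{3}$ agree at almost all places. These lifts are isobaric automorphic representations by \cite{GJ}, so they are isomorphic by \cite{JS}. But their components at a real place with $m_{\sigma}\neq0$ are different.
\end{proof}

\section{Hecke Correspondences \label{Hec}}

By Theorem \ref{kimura}, a Hecke correspondence that vanishes in cohomology is nilpotent. To see that it is zero we need the local

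\begin{lem}
Let $\rho$ be a smooth representation of $PGL_{2}(F_{v})$ of finite length, all of whose constituents are generic. If the Bernstein centre acts on $\rho$ by scalars, then $\rho$ is semisimple. \label{GG}
\end{lem}

\begin{proof}
Let $\mathcal{G}$ be the component of the Gelfand--Graev representation in the block of $\rho$. It is projective by \cite{CS}, and its endomorphism ring is the centre of the block by \cite{BH}. For a representation of finite length, the dimension of the space of maps from $\mathcal{G}$ is thus the number of generic constituents. So $\rho$ is spanned by the images of such maps. Each of them factors through $\mathcal{G}/\mathfrak{m}\mathcal{G}$, for a maximal ideal $\mathfrak{m}$ of the centre. Since $\Hom(\mathcal{G},\mathcal{G}/\mathfrak{m}\mathcal{G})$ is a line, every non-zero image has just one constituent.
\end{proof}

\begin{thm}
Let $m\neq0$. The image $\mathbb{T}$ of the full Hecke algebra of level $K$ in $\End(M_{K})$ acts faithfully on cohomology. Consequently
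\[M_{K}\cong\bigoplus_{\pi}\pi^{K} \otimes M(\pi),\]
where $M(\pi)$ is an odd Chow motive with cohomology $U_{\pi}$. \label{hecke}
\end{thm}

\begin{proof}
We may shrink $K$, and so assume that it is a product of hyperspecial subgroups and principal congruence subgroups. The kernel $I$ of the action of $\mathbb{T}$ on cohomology is nilpotent, and $\mathbb{T}/I=\prod_{\pi}\End(\pi^{K})$. By strong multiplicity one, the central idempotents of this quotient lift to idempotents that are polynomials in the spherical operators. Let $\mathbb{T}_{\pi}$ be the resulting factors of $\mathbb{T}$. We must show that each of them is simple.

Poincar\'{e} duality is a perfect pairing $\Sym^{2}M_{K}\to\one(-1)$. The adjoint of a Hecke operator is obtained from $g \mapsto g^{-1}$. Every irreducible representation of $PGL_{2}(F_{v})$ is self-dual, so the elements of the Bernstein centres are self-adjoint.

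On the summand $\pi^{K} \otimes U_{\pi}$ of Equation \eqref{ES} the pairing is the product of a symmetric form and an alternating form. We claim that the alternating one is the form on $U_{\pi}$. The holomorphic and the anti-holomorphic lines in $U_{\pi}$ are isotropic. The involution $(z,g)\mapsto(\overline{z},g)$ of $X_{K}$ commutes with the Hecke operators, interchanges these lines, and changes the sign of the pairing. An eigenvector of it spans a third isotropic line. A non-degenerate symmetric form on a plane has only two, and the claim follows.

The form on $\pi^{K}$ is thus symmetric, and $\End(\pi^{K})$ contains a self-adjoint idempotent of rank 1. Lift it to a self-adjoint idempotent of $\mathbb{T}_{\pi}$, and let $M(\pi)$ be the image of the latter. It is an odd motive of rank 2, with a perfect pairing
\begin{equation}
\Sym^{2}M(\pi)\to\one(-1). \label{pair}
\end{equation}
This map is split by a multiple of the coevaluation. The complementary summand is finite-dimensional and has no cohomology, so \eqref{pair} is an isomorphism. If $z$ is a self-adjoint endomorphism of $M(\pi)$, then the pairing $\langle z\cdot,\cdot\rangle$ also factors through $\Sym^{2}M(\pi)$. It is therefore a multiple of \eqref{pair}, and $z$ is a scalar.

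Matrix units lift modulo $I$. It follows that the Bernstein centre of every split place maps to the scalars of $\mathbb{T}_{\pi}$. Let $\mathbb{T}_{v}\subseteq\mathbb{T}_{\pi}$ be the image of the Hecke algebra at $v$. Its quotient by a nilpotent ideal is $\End(\pi_{v}^{K_{v}})$, so it is simple as soon as it is semisimple.

If $K_{v}$ is hyperspecial then $\mathbb{T}_{v}=\mathbb{C}$. If $B$ ramifies at $v$ then $\mathbb{T}_{v}$ is a quotient of the group algebra of a finite group. At the remaining places the Hecke algebra is finite over the Bernstein centre, and its modules are equivalent to the representations in a sum of Bernstein blocks (see \cite{Be}). Hence $\mathbb{T}_{v}$ has finite dimension. As a module it corresponds to a representation with constituents $\pi_{v}$, and Lemma \ref{GG} shows that it is semisimple. Thus $\mathbb{T}_{\pi}$ is generated by commuting matrix algebras, and it is simple.
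\end{proof}

For $y \in G(F)^{+}$ let $[\Gamma y\Gamma]$ be the endomorphism of $h(X_{\Gamma},V_{m})$ defined by the double coset. Part $(ii)$ of the Main Result is completed by

\begin{cor}
The span of the $[\Gamma y\Gamma]$ acts faithfully on $H^{1}(X_{\Gamma},V_{m})$. \label{classical}
\end{cor}

\begin{proof}
At any level $K'$, the characters of the finite group $\pi_{0}(X_{K'})$ act on $M_{K'}$ as locally constant functions, and they normalize $\mathbb{T}$. The algebra $\mathbb{T}'$ which they generate together with $\mathbb{T}$ is a quotient of the crossed product of a semisimple algebra by a finite group. It has no non-zero nilpotent ideal, so it acts faithfully on cohomology.

Given finitely many $y$, choose a normal subgroup $K'$ of $K$ with $y^{-1}K'y \subseteq K$ for all of them. Projection to the identity component, followed by averaging over $\Gamma/\Gamma_{K'}$, is an idempotent $e'\in\mathbb{T}'$ with image $h(X_{\Gamma},V_{m})$. As $K'yK' \cap G(F)^{+} \subseteq y\Gamma$, the element $e'[K'yK']e'$ is a non-zero multiple of $[\Gamma y\Gamma]$. So all these correspondences lie in $\mathbb{T}'$.
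\end{proof}

\section{Modularity \label{Mod}}

Write $m_{\sigma}=2m_{\sigma}'-\epsilon_{\sigma}$ with $\epsilon_{\sigma}\in\{0,1\}$, so that $m'\neq0$. For $t \in F$ we put $t^{\epsilon}=\prod_{\sigma}\sigma(t)^{\epsilon_{\sigma}}$, and similarly for other tuples of exponents.

Let $\Phi$ be a Schwartz function on $B(\mathbb{A}_{f})$ that is invariant under the group $\Sigma=\prod_{v\nmid\infty}\{\pm1\}$. Take a finite set of finite places, containing the ramified ones, outside of which $\Phi$ is the characteristic function of a maximal order. Make it so large that an element of $F^{\times}$, having even valuations everywhere and being a square at these places, is a square. Let $K_{v}$ be the image of a small open subgroup of $B_{v}^{1}$ at these places, and the image of the units of the order elsewhere. Then $\Gamma=\Gamma_{K}$ is the image of a congruence subgroup $\widetilde{\Gamma}\ni-1$ of $B^{1}$, under which $\Phi$ is bi-invariant. Such subgroups $K$ can be found inside any given one.

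For totally positive $n \in F$, define an endomorphism of $h(X_{\Gamma},V_{m'})$ by
\[T(n,\Phi)=n^{m'}\sum_{y\in\widetilde{\Gamma}\backslash\{N(y)=n\}/\widetilde{\Gamma}}\Phi(y)[\Gamma y\Gamma].\]
We recall the theorem of Shimizu \cite{Sh}. On $H^{1}(X_{\Gamma},V_{m'})$, the matrix coefficients of $T(\Phi)=\sum_{n}T(n,\Phi)q^{n}$ are theta lifts for the quadratic space $(B,N)$. They are Hilbert cusp forms of weight $(2m_{\sigma}'+2)$, and the slash action of $SL_{2}(F)$ on them corresponds to the Weil representation on $\Phi$. By Corollary \ref{classical}, the same holds for $T(\Phi)$ with values in the Chow group.

Now decompose $B=F \oplus B^{0}$. To a Schwartz function $\phi$ on $\mathbb{A}_{f}$ we attach the unary theta series $\theta(\phi)=\sum_{t \in F}\phi(t)t^{\epsilon}q^{t^{2}}$, of weight $\big(\epsilon_{\sigma}+\frac{1}{2}\big)$. The link with Equation \eqref{Zdef} is

\begin{lem}
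Let $\Phi=\phi\otimes\varphi$ be $\Sigma$-invariant. Pull $T(\Phi)$ back along the diagonal of $X_{\Gamma} \times X_{\Gamma}$, and project $V_{m'}^{\vee} \otimes V_{m'}$ onto its Clebsch--Gordan summand $V_{m}$. The result is $\theta(\phi)Z(\varphi)$, multiplied by a non-zero constant that depends only on $m$. \label{diag}
\end{lem}

\begin{proof}
Write $y=t+x$ with $t \in F$ and $x \in B^{0}$. If $x=0$ then the graph of $y$ is the diagonal. The self-intersection is a divisor class times the identity of $V_{m'}$, and it is killed by the projection since $m\neq0$. If $x\neq0$ then the graph meets the diagonal of $\mathcal{H}\times\mathcal{H}$ precisely when $N(x)\gg0$, transversally and at the single point $z_{x}$. The intersection points on the quotient correspond to the $\Gamma$-conjugacy classes of the pairs $\pm y$. Each contributes $\Phi(y)$ times the endomorphism $\bigotimes_{\sigma}\Sym^{2m_{\sigma}'}(y)$ of the fibre at $z_{x}$.

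There each $H_{\sigma}$ is the sum of two invertible eigenmotives of $x$. The projection of this endomorphism can thus be computed in ordinary representations of a torus in $GL_{2}$. At the place $\sigma$ it is a conjugation-equivariant polynomial in $y$, homogeneous of degree $2m_{\sigma}'$, with values in the representation of dimension $2m_{\sigma}+1$. Such a polynomial is $x^{m_{\sigma}}$ times a polynomial in $t$ and $N(x)$ of total degree $\epsilon_{\sigma}\leq1$ in $y$. So it is a multiple of $t^{\epsilon_{\sigma}}x^{m_{\sigma}}$. The multiple is non-zero, because the operators $\Sym^{2m_{\sigma}'}(y)$ span the whole endomorphism algebra. Summing over $t$ and $x$, with $N(y)=t^{2}+N(x)$, gives the assertion.
\end{proof}

This leads to part $(iii)$ of the Main Result, in the more precise form of

\begin{thm}
The coefficients of $Z(\varphi)$ span a finite-dimensional subspace of the Chow group, and $Z(\varphi)$ is a Hilbert cusp form of weight $\big(m_{\sigma}+\frac{3}{2}\big)$ with values in it. The slash action of the metaplectic cover of $SL_{2}(F)$ on these forms corresponds to the Weil representation on $\varphi$. \label{GKZ}
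\end{thm}

\begin{proof}
By linearity we may assume that $\Sigma$ acts on $\varphi$ by a character $\delta$. Since $[-x]=(-1)^{\sum\epsilon_{\sigma}}[x]$, the series vanishes unless $\delta(-1)=(-1)^{\sum\epsilon_{\sigma}}$, and we assume this equality. Consider the functions $\phi$ on which $\Sigma$ also acts by $\delta$. They are stable under the Weil representation, and $\phi\otimes\varphi$ is $\Sigma$-invariant.

Pushing forward from a smaller level multiplies $Z(\varphi)$ by the index. Lemma \ref{diag} thus shows, at any level, that $\theta(\phi)Z(\varphi)$ is a cusp form with values in a finite-dimensional subspace of the Chow group.

The series $\theta(\phi)$ have no common zero. Indeed, let $\phi$ be the $\delta$-component of the characteristic function of $1+a\widehat{\mathcal{O}}_{F}$, for a sufficiently divisible integer $a$, normalized by $\phi(1)=1$. It is bounded by 1, and it is supported on the integers with $t^{2}\equiv1\pmod{a}$. So $\theta(\phi)$ tends pointwise to $2q$ as $a$ grows.

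Formal $q$-series whose exponents are totally non-negative elements of a lattice form an integral domain. A linear functional $\lambda$ that kills the coefficients of $\theta(\phi)Z(\varphi)$, for one non-zero $\theta(\phi)$, therefore kills those of $Z(\varphi)$. This gives the finite-dimensionality.

For arbitrary $\lambda$, the quotient of the cusp form $\lambda\big(\theta(\phi)Z(\varphi)\big)$ by $\theta(\phi)$ does not depend on $\phi$. It is thus holomorphic everywhere, and it is modular of weight $2m_{\sigma}'+2-\epsilon_{\sigma}-\frac{1}{2}=m_{\sigma}+\frac{3}{2}$. Its Fourier expansion has totally non-negative exponents if $F\neq\mathbb{Q}$, by the Koecher principle, and it is a Laurent series if $F=\mathbb{Q}$. In both cases cancelling $\theta(\phi)$ identifies this expansion with $\lambda\big(Z(\varphi)\big)$.

The transformation law follows on dividing the law for $T(\phi\otimes\varphi)$ by the one for $\theta(\phi)$. It shows that the expansion of $Z(\varphi)$ at any cusp again has the form \eqref{Zdef}, and hence has no constant term.
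\end{proof}

Finally, take $F=\mathbb{Q}$, and let $\varphi$ run over the cosets of an even lattice of $B^{0}$ in its dual. The series $Z(\varphi)$ then form a vector-valued cusp form. Its product with a weakly holomorphic form of weight $\frac{1}{2}-m$ and dual representation has weight 2, so the constant term of this product vanishes. In other words, under our hypothesis the combination of CM cycles prescribed by the principal part, which lies over the poles of the meromorphic lift of \cite{Z1} and \cite{Z2}, is rationally equivalent to zero.

\begin{thebibliography}{GKZ}

\bibitem[An]{An} Y. Andr\'{e}, \emph{Pour une th\'{e}orie inconditionnelle des motifs}, Publ. Math. IH\'{E}S 83 (1996).

\bibitem[AK]{AK} Y. Andr\'{e}, B. Kahn, \emph{Nilpotence, radicaux et structures mono\"{\i}dales} (with an appendix by P. O'Sullivan), Rend. Sem. Mat. Univ. Padova 108 (2002).

\bibitem[Be]{Be} J. Bernstein, \emph{Le ``centre'' de Bernstein}, in Repr\'{e}sentations des groupes r\'{e}ductifs sur un corps local, Hermann (1984).

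\bibitem[BH]{BH} C. Bushnell, G. Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. 125 (2003).

\bibitem[CS]{CS} K. Y. Chan, G. Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, IMRN (2019).

\bibitem[D1]{D1} P. Deligne, \emph{Th\'{e}orie de Hodge II}, Publ. Math. IH\'{E}S 40 (1971).

\bibitem[D2]{D2} P. Deligne, \emph{Travaux de Shimura}, S\'{e}minaire Bourbaki 389 (1971).

\bibitem[D3]{D3} P. Deligne, \emph{Cat\'{e}gories tensorielles}, Moscow Math. J. 2 (2002).

\bibitem[Du]{Du} T. Du, \emph{Modularity of Heegner cycles and arithmetic inner products on Kuga--Sato varieties}, arXiv:2611.31153.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, 2nd edition, Springer (1998).

\bibitem[GJ]{GJ} S. Gelbart, H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'{E}NS 11 (1978).

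\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen, D. Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).

\bibitem[JS]{JS} H. Jacquet, J. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).

\bibitem[Ja]{Ja} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992).

\bibitem[Ki]{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem[Kl]{Kl} S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in Dix expos\'{e}s sur la cohomologie des sch\'{e}mas, North-Holland (1968).

\bibitem[Ku]{Ku} K. K\"{u}nnemann, \emph{On the Chow motive of an abelian scheme}, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem[Sc]{Sc} A. Scholl, \emph{Motives for modular forms}, Invent. Math. 100 (1990).

\bibitem[Sh]{Sh} H. Shimizu, \emph{Theta series and automorphic forms on $GL_{2}$}, J. Math. Soc. Japan 24 (1972).

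\bibitem[Vo]{Vo} C. Voisin, \emph{Chow Rings, Decomposition of the Diagonal, and the Topology of Families}, Ann. of Math. Studies 187 (2014).

\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang, W. Zhang, \emph{The Gross--Kohnen--Zagier theorem over totally real fields}, Compos. Math. 145 (2009).

\bibitem[Z1]{Z1} S. Zemel, \emph{Regularized pairings of meromorphic modular forms and theta lifts}, arXiv preprint (2015).

\bibitem[Z2]{Z2} S. Zemel, \emph{A Gross--Kohnen--Zagier type theorem for higher-codimensional Heegner cycles}, Res. Number Theory 1 (2015).

\end{thebibliography}

\end{document}
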